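\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\width}{\mathsf{width}}
\DeclareMathOperator{\grade}{\mathsf{grade}}
\DeclareMathOperator{\height}{\mathsf{height}}
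\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Gid}{\mathsf{Gid}}
\DeclareMathOperator{\Gfd}{\mathsf{Gfd}}
\DeclareMathOperator{\Rid}{\mathsf{Rid}}
\DeclareMathOperator{\rid}{\mathsf{rid}}
\DeclareMathOperator{\CH}{\mathsf{Ch}}
\newcommand{\CMHomid}{\mathsf{CM_{Hom}id}}
\newcommand{\Spec}[1]{\mathsf{Spec}(#1)}
\newcommand{\D}{\mathsf{D}}
\newcommand{\RGamma}{\mathbf{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\CMI}{\mathcal{CMI}_0}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ef}{\mathsf{f}}
\newcommand{\newterm}[1]{\emph{#1}}

\title[Restricted injective dimensions over noetherian rings]{Restricted injective dimensions over commutative noetherian rings}
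\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Baer criterion for the large restricted injective dimension over an arbitrary commutative noetherian ring $R$: every module of finite projective dimension is a direct summand of a module filtered by finitely generated modules of finite projective dimension over the rings $R[s^{-1}]$. We determine exactly which sets of elements $s$ suffice. The case $s=1$ is the characterization of Cohen-Macaulay rings due to Hrbek and Le Gros. We also treat modules of projective dimension at most $n$, with no Serre condition on the ring. Finally, we obtain a Chouinard formula for the large restricted injective dimension and use it to answer a question of Hrbek and Le Gros on Cohen-Macaulay Hom injective dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By Baer's criterion, injective dimension can be computed using finitely generated test modules. Christensen, Foxby, and Frankild \cite{CFF02} restricted the test modules over a commutative noetherian ring $R$ to the class $\Pcal$ of modules of finite projective dimension, and here the criterion breaks down. There is a large restricted injective dimension $\Rid$, defined by $\Pcal$, and a small one $\rid$, defined by the subclass $\Pcal^f$ of finitely generated modules. For rings of finite Krull dimension, Hrbek and Le Gros \cite[Theorem 3.14]{HL23} proved that the two agree, that is, $\Pcal^\perp=(\Pcal^f)^\perp$, if and only if $R$ is Cohen-Macaulay. They later showed that the analogous equality for the class $\Pcal_n$ of modules of projective dimension at most $n$ is equivalent to Serre's condition $(S_n)$ \cite[Theorem A]{HL24}. The case $n=1$ goes back to Bazzoni and Herbera \cite{BH09}.

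These theorems decide when finitely generated modules suffice, but they do not say what has to be added otherwise. To our knowledge, the best general answer has been that countably generated modules suffice, a result of Raynaud and Gruson \cite{RG71}. Subsequent work deals with $\Tor$-orthogonal classes \cite{HHL24,HHL26} and with modules of bounded Gorenstein or restricted projective and flat dimension \cite{DHL25}. In this paper we find explicit test modules for $\Pcal^\perp$ and $\Pcal_n^\perp$ over every commutative noetherian ring.

Write $R_s=R[s^{-1}]$. Call a subset $\Sigma\subseteq R$ containing $1$ \newterm{separating} if for each prime $\pp$ there is $s\in\Sigma\setminus\pp$ which lies in every prime $\qq\supsetneq\pp$ with $\depth R_\qq\leq\depth R_\pp$. Let $\Lcal$ be the class of modules which have finite flat dimension at every prime. It equals $\Pcal$ if $\dim(R)<\infty$.

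\begin{theorem}\label{T:intro}
Let $R$ be a commutative noetherian ring of arbitrary Krull dimension.
\begin{itemize}
\item[(i)] {\rm[Theorem \ref{T:baer}, Proposition \ref{P:separating}]} For $1\in\Sigma\subseteq R$, the equality
$$\Pcal^\perp=\Big(\bigcup_{s\in\Sigma}\Pcal^f(R_s)\Big)^\perp$$
holds if and only if $\Sigma$ is separating. The set $R$ is always separating, and $\{1\}$ is separating if and only if $R$ is Cohen-Macaulay. A finite separating set exists if and only if every domain $R/\pp$ is Cohen-Macaulay on a non-empty open set.
\item[(ii)] {\rm[Corollary \ref{C:formula}]} The pair $(\Lcal,\Pcal^\perp)$ is a perfect cotorsion pair, and every complex $X$ satisfies
\begin{align*}
\Rid_R(X)&=\sup\{\rid_{R_s}\RHom_R(R_s,X)\mid s\in R\}\\
&=\sup\{\depth R_\pp-\width_{R_\pp}\RHom_R(R_\pp,X)\mid\pp\in\Spec R\}.
\end{align*}
\item[(iii)] {\rm[Theorem \ref{T:bounded}]} For $n\geq1$, the class $\Pcal_n$ consists of the direct summands of modules filtered by $\Pcal_n^f(R)\cup\bigcup_U\Pcal^f_{n-1}(U^{-1}R)$, where $U$ runs through the countable multiplicative subsets of $R$.
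\item[(iv)] {\rm[Theorem \ref{T:refinement}]} If a cohomologically bounded complex has finite Cohen-Macaulay Hom injective dimension, then this dimension equals its Chouinard invariant.
\end{itemize}
\end{theorem}

The case $\Sigma=\{1\}$ of (i) gives \cite[Theorem 3.14]{HL23}. The precise form of (iii) uses localizations only at certain critical primes. There are no such primes exactly when $(S_n)$ holds, so we recover the finite type of $\Pcal_n$ proved in \cite{HL24}. Part (iv) answers \cite[Question 4.11]{HL23}, which was settled there for Cohen-Macaulay rings.

Tilting theory, the main tool of \cite{HL23}, does not apply to $\Pcal^\perp$ over other rings. We use instead noetherian induction in the derived category, together with the results on width of Foxby and Iyengar \cite{FI03}. The test modules have precedents. Bass \cite{B62} used quotients of the rings $R_s$ by regular sequences to construct modules of large finite projective dimension. Positselski and Sl\'avik \cite{PS20}, and Hrbek, Positselski, and Sl\'avik \cite{HPS22}, built certain flat modules from the rings $R_s$ and $U^{-1}R$, also by noetherian induction.

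Section \ref{s:prelim} fixes notation and lists the results we use. In Section \ref{s:baer} we prove (i) and (ii). Sections \ref{s:bounded} and \ref{s:cmhom}, which are independent of each other, contain (iii) and (iv).

\section{Preliminaries}\label{s:prelim}

All rings are commutative and noetherian. Complexes are indexed cohomologically, and $\D(R)$ is the unbounded derived category. For $X\in\D(R)$, we write $\sup X$ and $\inf X$ for the supremum and infimum of $\{i\mid H^i(X)\neq0\}$, and we put $\Ext^i_R(Z,X)=H^i\RHom_R(Z,X)$. The residue field at a prime $\pp$ is $k(\pp)$.

\subsection{}\label{ss:classes}
We write $\Pcal_n(R)$ for the class of modules of projective dimension at most $n$ and $\Pcal(R)$ for the union of these classes. A superscript $f$ selects the finitely generated modules, and the ring is omitted if it is $R$. Modules over a localization of $R$ are viewed as $R$-modules. Put
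$$\Lcal=\{L\mid\fd_{R_\pp}L_\pp<\infty\text{ for all }\pp\in\Spec R\}.$$
Over a ring of finite Krull dimension $d$, every module of finite flat dimension has projective dimension at most $d$ \cite[Seconde partie, 3.2.6, 3.2.7]{RG71}. Hence $\pd_{R_\pp}L_\pp\leq\height(\pp)$ for $L\in\Lcal$, and $\Lcal=\Pcal=\Pcal_{\dim(R)}$ if $\dim(R)<\infty$.

The \newterm{large restricted injective dimension} of $X\in\D(R)$ is
$$\Rid_R(X)=\sup\{\sup\RHom_R(L,X)\mid L\in\Pcal\}.$$
The \newterm{small} one, $\rid_R(X)$, is obtained by replacing $\Pcal$ with $\Pcal^f$. We have
$$\sup X\leq\Rid_R(X)\leq\sup X+\dim(R),\qquad \Rid_R(X[1])=\Rid_R(X)-1,$$
and $\Rid_R(Y)\leq\max\{\Rid_R(X),\Rid_R(Z)\}$ for every triangle $X\to Y\to Z\xrightarrow{+}$.

\subsection{}\label{ss:cotpairs}
For a class $\Scal$ of modules, $\Scal^{\perp_1}$ (resp., $\Scal^\perp$) consists of the modules $X$ such that $\Ext^i_R(\Scal,X)=0$ for $i=1$ (resp., for all $i>0$). The class ${}^{\perp_1}\Scal$ is defined dually. A module is \newterm{$\Scal$-filtered} if it is the union of a continuous well-ordered chain of submodules, starting at zero, with successive quotients in $\Scal$. If $\Scal$ is essentially small and contains $R$, then ${}^{\perp_1}(\Scal^{\perp_1})$ consists of the direct summands of $\Scal$-filtered modules, by the Eklof-Trlifaj theorem \cite[6.2, 6.14]{GT12}.

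If $U\subseteq R$ is a countable multiplicative set, then $\pd_RU^{-1}R\leq1$. It follows that $\Pcal^f_m(U^{-1}R)\subseteq\Pcal_{m+1}$. Taking syzygies over $U^{-1}R$, we also see that $\Scal^{\perp_1}=\Scal^\perp$ whenever $\Scal$ is a union of classes of the form $\Pcal^f_m(U^{-1}R)$. The same equality holds for $\Pcal_n$, $\Pcal$, and $\Lcal$, which are closed under syzygies.

A module $L$ is in $\Lcal$ if and only if $\Tor_1^R(L,N)=0$ whenever $N$ is a $\height(\pp)$-th syzygy of an $R_\pp$-module for some $\pp$. So $\Lcal$ is the left $\Ext^1$-orthogonal of a class of character modules, and these are pure-injective. By \cite[\S6]{GT12}, $(\Lcal,\Lcal^\perp)$ is therefore a \newterm{perfect} cotorsion pair: we have $\Lcal={}^{\perp_1}(\Lcal^{\perp})$, the class $\Lcal$ is covering, and $\Lcal^\perp$ is enveloping.

\subsection{}\label{ss:depth}
For an ideal $I$, let $K(I)$ be the Koszul cochain complex on a finite generating set of $I$. It lives in non-negative degrees, with $K(I)^0=R$. For a prime $\pp$ we have, by \cite[1.2.10, 1.6.17]{BrH98},
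$$\grade(\pp)=\inf K(\pp)=\min\{\depth R_\qq\mid\qq\supseteq\pp\},\qquad\depth R_\pp=\inf K(\pp)_\pp.$$
Over a local ring with residue field $k$, we put $\depth(Y)=\inf\RHom(k,Y)$ and $\width(Y)=-\sup(k\Lotimes Y)$. Over any ring, $\width_R(I,Y)=-\sup(R/I\Lotimes_RY)$. The Auslander-Buchsbaum formula \cite[Theorem 2.4]{FI03} gives
\begin{equation}\label{E:AB}
\Tor_i^R(k(\pp),L)=0\quad\text{for }L\in\Lcal\text{ and }i>\depth R_\pp.
\end{equation}
Derived $I$-adic completion is the functor $\RHom_R(\RGamma_IR,-)$. By \cite[Theorem 4.1]{FI03}, every $Y\in\D(R)$, bounded or not, satisfies
\begin{equation}\label{E:FI}
-\width_R(I,Y)=\sup\Hom_R(K(I),Y)=\sup\RHom_R(\RGamma_IR,Y).
\end{equation}

\subsection{}\label{ss:gamma}
Put $\Gamma(\pp)=\RGamma_\pp R_\pp$. Then $\Gamma(\pp)\Lotimes_RZ\cong(\RGamma_\pp Z)_\pp$ for all $Z\in\D(R)$, and in particular $\Gamma(\pp)\Lotimes_R\Gamma(\pp)\cong\Gamma(\pp)$. The complex $\Gamma(\pp)$ has finitely many non-zero cohomology modules, each filtered by copies of $k(\pp)$. So $k(\pp)\Lotimes_RZ=0$ implies $\Gamma(\pp)\Lotimes_RZ=0$. For a multiplicative set $U$, the map $\Gamma(\pp)\to U^{-1}\Gamma(\pp)$ is an isomorphism if $U\cap\pp=\emptyset$, and its target is zero otherwise. Applying \eqref{E:FI} over $R_\pp$ to $Y=\RHom_R(R_\pp,X)$, we obtain
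\begin{equation}\label{E:cowidth}
\begin{split}
-\width_{R_\pp}\RHom_R(R_\pp,X)&=\sup\RHom_R(K(\pp)_\pp,X)\\
&=\sup\RHom_R(\Gamma(\pp),X).
\end{split}
\end{equation}

\section{A Baer criterion for the large restricted injective dimension}\label{s:baer}

For $X\in\D(R)$ we put
$$\Acal_X=\{Z\in\D(R)\mid\Ext^i_R(Z,X)=0\text{ for all }i>0\},$$
so that $\Rid_R(X)\leq0$ means $\Pcal\subseteq\Acal_X$. The class $\Acal_X$ is closed under extensions, coproducts, direct summands, and the shift $[-1]$. Hence, for a bounded complex $P$ of projective modules concentrated in degrees $\geq-m$,
\begin{equation}\label{E:tensor}
Z[m]\in\Acal_X\implies Z\otimes_RP\in\Acal_X.
\end{equation}

\subsection{}
We start with three ways of recognizing objects of $\Acal_X$. The first one combines the proof of Eklof's lemma with the familiar filtration by local cohomology, cf.\ \cite{Nee92,HNS}.

\begin{lemma}\label{L:local-global}
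Let $Z\in\D(R)$. If $\Gamma(\pp)\Lotimes_RZ\in\Acal_X$ for all primes $\pp$, then $Z\in\Acal_X$.
\end{lemma}
\begin{proof}
Represent $Z$ and $X$ by K-injective complexes of injective modules $E$ and $J$. Enumerate $\Spec R$ by ordinals, always choosing $\pp_\alpha$ maximal among the primes not yet listed. Each set $W_\alpha=\{\pp_\beta\mid\beta<\alpha\}$ is then specialization closed. Let $E_\alpha\subseteq E$ be the subcomplex of elements supported in $W_\alpha$. Decomposing the terms of $E$ into indecomposable injectives, we see that the $E_\alpha$ form a continuous chain with union $E$, and that localization at $\pp=\pp_\alpha$ induces an isomorphism $E_{\alpha+1}/E_\alpha\cong(\Gamma_\pp E)_\pp$. Thus $E_{\alpha+1}/E_\alpha\in\Acal_X$.

Let $\varphi$ be a cocycle of degree $i>0$ in $\Hom_R(E,J)$. We construct compatible elements $h_\alpha\in\Hom_R(E_\alpha,J)^{i-1}$ with $\partial h_\alpha=\varphi|_{E_\alpha}$, taking unions at limit ordinals. Given $h_\alpha$, extend it degreewise to a graded map $h'$ on $E_{\alpha+1}$. Then $\varphi|_{E_{\alpha+1}}-\partial h'$ is a cocycle of degree $i$ in $\Hom_R(E_{\alpha+1}/E_\alpha,J)$, so it equals $\partial h''$ for some $h''$ in that complex. Put $h_{\alpha+1}=h'+h''$. The union of the $h_\alpha$ shows that $\varphi$ is a coboundary.
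\end{proof}

\begin{lemma}\label{L:local}
Let $L\in\Lcal$, let $\pp$ be a prime, and suppose that $\Tor_i^R(k(\pp),L)=0$ for $i>j$. If $\Gamma(\pp)[j]\in\Acal_X$, then $\Gamma(\pp)\Lotimes_RL\in\Acal_X$.
\end{lemma}
\begin{proof}
Put $k=k(\pp)$ and $Y=\RHom_R(\Gamma(\pp),X)$. By assumption, $Y$ can be represented by a complex of $R_\pp$-modules in degrees $\leq-j$. Let $P$ be a bounded projective resolution of $L_\pp$ over $R_\pp$, and put
$$N=\RHom_R(\Gamma(\pp)\Lotimes_RL,X)\cong\Hom_{R_\pp}(P,Y).$$
Both $\RHom_R(\Gamma(\pp),N)$ and $\RHom_R(R_\pp,N)$ are isomorphic to $N$, so \eqref{E:cowidth} gives $\sup N=\sup(k\Lotimes_{R_\pp}N)$. As $P$ is bounded, $Y$ is bounded above, and $k$ has a resolution by finitely generated free $R_\pp$-modules, we have
$$k\Lotimes_{R_\pp}N\cong\Hom_{R_\pp}(P,k\Lotimes_{R_\pp}Y)\cong\Hom_k(k\otimes_{R_\pp}P,k\Lotimes_{R_\pp}Y).$$
In the last expression, the first argument has cohomology in degrees $\geq-j$ and the second one in degrees $\leq-j$. Therefore $\sup N\leq0$.
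\end{proof}

\begin{lemma}\label{L:perfect}
Let $A$ be a localization of $R$, let $n\geq0$, and let $P$ be a bounded complex of finitely generated projective $A$-modules in degrees $\geq0$. Suppose that $\depth A_\qq\geq n$ for every $\qq\in\Spec A$ such that $P_\qq$ is not acyclic. Then $P^0\to\cdots\to P^n$ is a resolution of $L=\Coker(P^{n-1}\to P^n)$. If $\Pcal_n^f(A)\subseteq\Acal_X$, then $P[n]\in\Acal_X$.
\end{lemma}
\begin{proof}
If $P$ is not acyclic, put $i=\inf P$ and choose an associated prime $\qq$ of $H^i(P)$. Then $i=\depth(P_\qq)$. Since $P_\qq$ is a bounded complex of free modules in degrees $\geq0$, we get $i\geq\depth A_\qq\geq n$. This proves the first claim. It follows that $P[n]$ is an iterated extension of $L\in\Pcal^f_n(A)$ and the complexes $P^{n+j}[-j]$ with $j>0$, which gives the second claim.
\end{proof}

\subsection{Separating sets}
The next lemma is classical, see \cite[6.10.6]{EGA}. We include a short proof.

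\begin{lemma}\label{L:generic}
For each prime $\pp$ there is $t\notin\pp$ such that
$$\depth R_\qq=\depth R_\pp+\depth(R/\pp)_\qq$$
for all primes $\qq\supseteq\pp$ with $t\notin\qq$.
\end{lemma}
\begin{proof}
Put $K=K(\pp)$ and $n=\depth R_\pp$. The modules $H^i(K)$ are finitely generated over the domain $R/\pp$, so there is $t\notin\pp$ such that all $H^i(K)_t$ are free over $(R/\pp)_t$. Let $\qq\supseteq\pp$ and $t\notin\qq$. The free $(R/\pp)_\qq$-module $H^i(K)_\qq$ is zero for $i<n$ and non-zero for $i=n$. The truncation triangles of $K_\qq$ thus give $\depth(K_\qq)=n+\depth(R/\pp)_\qq$. On the other hand,
$$\RHom_{R_\qq}(k(\qq),K_\qq)\cong\RHom_{R_\qq}(\Hom_R(K,k(\qq)),R_\qq).$$
The complex $\Hom_R(K,k(\qq))$ has zero differential and its top non-zero term is in degree $0$. Hence $\depth(K_\qq)=\depth R_\qq$.
\end{proof}

\begin{dfn}
For a prime $\pp$, put
$$B(\pp)=\{\qq\in\Spec R\mid\qq\supsetneq\pp,\ \depth R_\qq\leq\depth R_\pp\}.$$
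An element $s\in R$ \newterm{separates} $\pp$ if $s\notin\pp$ and $s\in\qq$ for all $\qq\in B(\pp)$. A subset $\Sigma\subseteq R$ with $1\in\Sigma$ is \newterm{separating} if each prime is separated by one of its elements. For any subset $\Sigma$ we write $\Scal_\Sigma=\bigcup_{s\in\Sigma}\Pcal^f(R_s)$.
\end{dfn}

\begin{prop}\label{P:separating}
The following hold:
\begin{enumerate}
\item[(i)] The set $R$ is separating.
\item[(ii)] The set $\{1\}$ is separating if and only if $R$ is Cohen-Macaulay.
\item[(iii)] There is a finite separating set if and only if for each prime $\pp$ there is $t\notin\pp$ such that $(R/\pp)_t$ is Cohen-Macaulay.
\end{enumerate}
\end{prop}
\begin{proof}
$(i)$: The element $t$ of Lemma \ref{L:generic} separates $\pp$, because a local domain which is not a field has positive depth.

$(ii)$: The set $\{1\}$ is separating exactly when the function $\pp\mapsto\depth R_\pp$ is strictly increasing. This forces $\depth R_\pp\geq\height(\pp)$ for all $\pp$. The converse is clear.

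$(iii)$: Let $\Sigma$ be finite and separating, and let $\pp$ be a prime. Let $t$ be the product of the element from Lemma \ref{L:generic} and all elements of $\Sigma\setminus\pp$. Consider primes $\qq\subsetneq\qq'$ in $V(\pp)\setminus V(t)$. An element of $\Sigma$ separating $\qq$ divides $t$, so it is not in $\qq'$. Hence $\depth R_{\qq'}>\depth R_\qq$. By Lemma \ref{L:generic}, the depth function of $(R/\pp)_t$ is strictly increasing, and this ring is Cohen-Macaulay by $(ii)$.

Conversely, we show by noetherian induction that finitely many elements suffice to separate the primes of any closed subset of $\Spec R$. We may assume that the subset is $V(\pp)$ for a prime $\pp$. Choose $t$ as in Lemma \ref{L:generic} such that, in addition, $(R/\pp)_t$ is Cohen-Macaulay. Then $\qq\mapsto\depth R_\qq$ is strictly increasing on $V(\pp)\setminus V(t)$, so $t$ separates each prime of this set. The induction hypothesis applies to $V(\pp)\cap V(t)$.
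\end{proof}

\begin{rmk}
The condition in (iii) holds for excellent rings. It passes to quotient rings, so by (ii) it also holds for homomorphic images of Cohen-Macaulay rings. For a concrete example, let $R$ be a local ring which is Cohen-Macaulay on the punctured spectrum. Then $\{1,x_1,\ldots,x_d\}$ is separating for any system of parameters $x_1,\ldots,x_d$.
\end{rmk}

\subsection{Test modules for $\Pcal^\perp$}
We now show that separating sets provide enough test modules, and that no other sets do.

\begin{prop}\label{P:sufficient}
Let $\Sigma$ be a separating set and $X\in\D(R)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Scal_\Sigma\subseteq\Acal_X$,
\item[(ii)] $\Gamma(\pp)[\depth R_\pp]\in\Acal_X$ for all primes $\pp$,
\item[(iii)] $\Lcal\subseteq\Acal_X$,
\item[(iv)] $\Pcal\subseteq\Acal_X$.
\end{enumerate}
\end{prop}
\begin{proof}
$(i)\implies(ii)$: By noetherian induction, we may assume the claim for all primes strictly containing $\pp$. Put $n=\depth R_\pp$ and $K=K(\pp)$, and let $s\in\Sigma$ separate $\pp$. Every prime $\qq\supseteq\pp$ with $s\notin\qq$ has $\depth R_\qq\geq n$, so $K_s[n]\in\Acal_X$ by Lemma \ref{L:perfect}. Complete the localization map to a triangle
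$$K_s[n]\to K_\pp[n]\to C\xrightarrow{+}$$
and apply $\Gamma(\qq)\Lotimes_R-$ for a prime $\qq$. If $\qq\not\supseteq\pp$ or $s\in\qq$, the first two terms become zero. If $\qq=\pp$, the first map becomes an isomorphism. In these cases $\Gamma(\qq)\Lotimes_RC=0$.

In the remaining case we have $\qq\supsetneq\pp$ and $s\notin\qq$. Then the middle term becomes zero, and
$$\Gamma(\qq)\Lotimes_RC\cong\Gamma(\qq)\otimes_RK[n+1].$$
As $s$ separates $\pp$, we have $\depth R_\qq\geq n+1$. This complex is therefore in $\Acal_X$ by the induction hypothesis and \eqref{E:tensor}. Lemma \ref{L:local-global} now yields $C\in\Acal_X$. Hence $K_\pp[n]\in\Acal_X$, and $\Gamma(\pp)[n]\in\Acal_X$ by \eqref{E:cowidth}.

$(ii)\implies(iii)$: Let $L\in\Lcal$. By \eqref{E:AB} and Lemma \ref{L:local}, we have $\Gamma(\pp)\Lotimes_RL\in\Acal_X$ for all $\pp$. Apply Lemma \ref{L:local-global}.

$(iii)\implies(iv)\implies(i)$: We have $\Scal_\Sigma\subseteq\Pcal\subseteq\Lcal$ by \S\ref{ss:cotpairs}.
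\end{proof}

\begin{prop}\label{P:necessary}
Let $1\in\Sigma\subseteq R$. If $\Sigma$ is not separating, then there is a module in $\Scal_\Sigma^\perp$ which is not in $\Pcal^\perp$.
\end{prop}
\begin{proof}
Let $\pp$ be a prime separated by no element of $\Sigma$. Put $n=\depth R_\pp$, $A=R/\pp$, and $k=k(\pp)$, and let $\kappa$ be the cardinality of $k$. Define
$$C_\qq=\prod_{m\geq1}(A_\qq/\qq^mA_\qq)^\kappa\quad\text{for }\qq\in B(\pp),\qquad C=\prod_{\qq\in B(\pp)}C_\qq.$$
By Krull's intersection theorem, $C_\qq$ contains the free $A_\qq$-module $A_\qq^{(\kappa)}$. Choose epimorphisms $A_\qq^{(\kappa)}\to k$. Since $k$ is an injective $A$-module, their sum extends to a map $\varphi\colon C\to k$. The restriction of $\varphi$ to each $C_\qq$ is an epimorphism of $R_\qq$-modules. The set $B(\pp)$ is non-empty because $1\in\Sigma$, so we get an exact sequence
\begin{equation}\label{E:witness}
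0\to N\to C\xrightarrow{\varphi}k\to0.
\end{equation}

Let $s\in R$, $L\in\Pcal^f(R_s)$, and $\qq\in B(\pp)$. We make two observations.
\begin{enumerate}
\item[(a)] If $s\in\qq$, then $\Ext^i_R(L,C_\qq)=0$ for all $i$. Indeed, $s$ acts invertibly on $L$ and nilpotently on each $A_\qq/\qq^mA_\qq$.
\item[(b)] If $s\notin\qq$, then $L_\qq\in\Pcal^f(R_\qq)$, so $\pd_{R_\qq}L_\qq\leq\depth R_\qq\leq n$. Hence, on $R_\qq$-modules, the functor $\Ext^i_R(L,-)\cong\Ext^i_{R_\qq}(L_\qq,-)$ vanishes for $i>n$ and is right exact for $i=n$.
\end{enumerate}
In particular, $\Ext^i_R(L,C)=0$ for $i>n$.

Suppose now that $s\in\Sigma$. We claim that $\Ext^i_R(L,\varphi)$ is surjective for $i\geq n$. If $s\in\pp$, its target is zero. If $s\notin\pp$, then $s\notin\qq$ for some $\qq\in B(\pp)$, and (b) applies to the epimorphism $C_\qq\to k$. This proves the claim, and \eqref{E:witness} gives $\Ext^i_R(\Scal_\Sigma,N)=0$ for all $i>n$.

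Finally, let $t\in R$ separate $\pp$ and put $K=K(\pp)$. By Lemma \ref{L:perfect}, the complex $K^0_t\to\cdots\to K^n_t$ resolves a module $L\in\Pcal^f(R_t)\subseteq\Pcal$. Its differentials have entries in $\pp$, so $\Ext^n_R(L,k)\cong k$. By (a), all the groups $\Ext^i_R(L,C)$ vanish, and so $\Ext_R^{n+1}(L,N)\cong k\neq0$. An $n$-th cosyzygy of $N$ is the required module.
\end{proof}

\begin{theorem}\label{T:baer}
Let $R$ be a commutative noetherian ring and $1\in\Sigma\subseteq R$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma$ is separating,
\item[(ii)] $\Rid_R(X)=\sup\{\rid_{R_s}\RHom_R(R_s,X)\mid s\in\Sigma\}$ for all $X\in\D(R)$,
\item[(iii)] $\Pcal^\perp=\Scal_\Sigma^\perp$,
\item[(iv)] $\Lcal$ consists of the direct summands of $\Scal_\Sigma$-filtered modules.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\implies(ii)$: By adjunction, the right-hand side is the supremum of the values $\sup\RHom_R(L,X)$ for $L\in\Scal_\Sigma$. Apply Proposition \ref{P:sufficient} to all shifts of $X$.

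$(ii)\implies(iii)$: The two classes consist of the modules on which the respective sides of $(ii)$ are non-positive.

$(iii)\implies(i)$: This is Proposition \ref{P:necessary}.

$(i)\implies(iv)$: Proposition \ref{P:sufficient} gives $\Scal_\Sigma^\perp=\Lcal^\perp$. Now use \S\ref{ss:cotpairs}.

$(iv)\implies(iii)$: By \S\ref{ss:cotpairs}, we have $\Scal_\Sigma^\perp=\Lcal^\perp\subseteq\Pcal^\perp\subseteq\Scal_\Sigma^\perp$.
\end{proof}

The second formula below is the injective counterpart of the formula for the restricted flat dimension in \cite[Theorem 2.4]{CFF02}.

\begin{cor}\label{C:formula}
Let $R$ be a commutative noetherian ring. For every $X\in\D(R)$,
\begin{align*}
\Rid_R(X)&=\sup\{\rid_{R_s}\RHom_R(R_s,X)\mid s\in R\}\\
&=\sup\{\depth R_\pp-\width_{R_\pp}\RHom_R(R_\pp,X)\mid\pp\in\Spec R\}.
\end{align*}
Moreover, $(\Lcal,\Pcal^\perp)$ is a perfect cotorsion pair. In particular, $\Pcal^\perp$ is enveloping.
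\end{cor}
\begin{proof}
The set $R$ is separating, so the first equality follows from Theorem \ref{T:baer}. For the second one, apply Proposition \ref{P:sufficient} to all shifts of $X$ and use \eqref{E:cowidth}. The same proposition gives $\Pcal^\perp=\Lcal^\perp$, and we conclude by \S\ref{ss:cotpairs}.
\end{proof}

\section{Modules of bounded projective dimension}\label{s:bounded}

In this section we fix $n\geq1$ and look for test modules inside $\Pcal_n$.

\subsection{}
Consider the specialization closed set $W=\{\pp\in\Spec R\mid\grade(\pp)\geq n\}$ and the function
$$\ef(\pp)=\begin{cases}n&\text{if }\pp\in W,\\ \min\{n-1,\depth R_\pp\}&\text{if }\pp\notin W.\end{cases}$$
Note that $\ef(\pp)\leq\depth R_\pp$. We call a prime $\pp$ \newterm{$n$-critical} if $\pp\notin W$ and $\ef(\qq)\leq\ef(\pp)$ for some prime $\qq\supsetneq\pp$. Recall that Serre's condition $(S_n)$ requires $\depth R_\pp\geq\min\{n,\height(\pp)\}$ for all $\pp$.

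\begin{lemma}\label{L:serre}
The ring $R$ satisfies $(S_n)$ if and only if it has no $n$-critical primes.
\end{lemma}
\begin{proof}
Under $(S_n)$, the set $W$ consists of the primes of height at least $n$, and $\ef(\pp)=\min\{n,\height(\pp)\}$. So no prime is $n$-critical. Conversely, suppose that no prime is $n$-critical. Then $\ef(\qq)\geq\min\{n,\ef(\pp)+1\}$ whenever $\qq\supsetneq\pp$. Induction on the height gives $\depth R_\qq\geq\ef(\qq)\geq\min\{n,\height(\qq)\}$.
\end{proof}

\begin{lemma}\label{L:tor}
If $L\in\Pcal_n$, then $\Tor_i^R(k(\pp),L)=0$ for all primes $\pp$ and all $i>\ef(\pp)$.
\end{lemma}
\begin{proof}
By \eqref{E:AB}, it is enough to show that $\Tor_n^R(k(\pp),L)=0$ for $\pp\notin W$. Choose $\qq\supseteq\pp$ with $\depth R_\qq<n$, and let $d\colon P_n\to P_{n-1}$ be the last map in a free resolution of $L_\qq$ over $R_\qq$ of length $n$. By \eqref{E:AB}, the map $d\otimes k(\qq)$ is injective. The restriction of $d$ to a finitely generated free summand of $P_n$ lands in a finitely generated free summand of $P_{n-1}$, and is thus a split monomorphism. Passing to the direct limit, we see that $d\otimes k(\pp)$ is injective.
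\end{proof}

\subsection{Countable rings}

\begin{lemma}\label{L:telescope}
Let $R$ be countable and suppose that $\Pcal_n^f\subseteq\Acal_X$. There is a complex $G$ with the following properties:
\begin{enumerate}
\item[(i)] $G[n]\in\Acal_X$, and $G_\pp$ is acyclic for all $\pp\notin W$,
\item[(ii)] if $G\Lotimes_RZ\in\Acal_X$ and $\Gamma(\pp)\Lotimes_RZ\in\Acal_X$ for all $\pp\notin W$, then $Z\in\Acal_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $W=\emptyset$, take $G=0$ and use Lemma \ref{L:local-global}. Otherwise, since $R$ has only countably many ideals, we can write $W=\{\pp_1,\pp_2,\ldots\}$, with repetitions allowed. Put $I_1=\pp_1$, $I_{j+1}=I_j^2\pp_{j+1}$, and $K_j=K(I_j)$. Express the generators of $I_{j+1}$ as linear combinations of those of $I_j$ with coefficients in $I_j$. Exterior powers of the coefficient matrix define a chain map $u_j\colon K_j\to K_{j+1}$. It is the identity in degree $0$ and has entries in $I_j$ in positive degrees. Let $G=\varinjlim K_j$.

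$(i)$: All $K_j$ are acyclic at primes outside $W$, and so is $G$. The cone $C_j$ of $u_j$ starts in degree $-1$ with a split monomorphism. It is thus homotopy equivalent to a bounded complex of finitely generated projectives in degrees $\geq0$. Lemma \ref{L:perfect} shows that $K_j[n]$ and $C_j[n]$ are in $\Acal_X$. Hence the tower $\Ext^i_R(K_j[n],X)$ is zero for $i>0$ and has surjective transition maps for $i=0$. The Milnor sequence
$$0\to\varprojlim\nolimits^1\Ext^{i-1}_R(K_j[n],X)\to\Ext^i_R(G[n],X)\to\varprojlim\Ext^i_R(K_j[n],X)\to0$$
gives $G[n]\in\Acal_X$.

$(ii)$: The projections $K_j\to K_j^0=R$ induce a triangle $G\to R\to G'\xrightarrow{+}$. If $\pp\in W$, then $I_j\subseteq\pp$ for large $j$, and so $k(\pp)\Lotimes_RG\to k(\pp)$ is an isomorphism. Thus $\Gamma(\pp)\Lotimes_RG'=0$ by \S\ref{ss:gamma}. If $\pp\notin W$, then $\Gamma(\pp)\Lotimes_RG'\cong\Gamma(\pp)$. So $G'\Lotimes_RZ\in\Acal_X$ by Lemma \ref{L:local-global}. As $Z$ is an extension of $G'\Lotimes_RZ$ by $G\Lotimes_RZ$, it lies in $\Acal_X$.
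\end{proof}

\begin{prop}\label{P:countable}
Let $R$ be countable. Suppose that $\Pcal_n^f\subseteq\Acal_X$ and that $K(\pp)_\pp[\ef(\pp)]\in\Acal_X$ for every $n$-critical prime $\pp$. Then $\Pcal_n\subseteq\Acal_X$.
\end{prop}
\begin{proof}
Let $G$ be as in Lemma \ref{L:telescope}. We first prove by noetherian induction that $\Gamma(\pp)[\ef(\pp)]\in\Acal_X$ for all $\pp\notin W$. Put $j=\ef(\pp)\leq n-1$ and $K=K(\pp)$. By \eqref{E:cowidth}, we have to show that $K_\pp[j]\in\Acal_X$, so we may assume that $\pp$ is not $n$-critical. Then $\depth R_\qq\geq\ef(\qq)\geq j+1$ for all $\qq\supsetneq\pp$, and $K[j]\in\Acal_X$ by Lemma \ref{L:perfect}. Consider the triangle $K[j]\to K_\pp[j]\to C\xrightarrow{+}$.

As $G_\pp$ is acyclic, $G\Lotimes_RC\cong G\otimes_RK[j+1]$, which lies in $\Acal_X$ by \eqref{E:tensor}. For $\qq\notin W$, the complex $\Gamma(\qq)\Lotimes_RC$ is zero unless $\qq\supsetneq\pp$. In that case it is $\Gamma(\qq)\otimes_RK[j+1]$, which lies in $\Acal_X$ by the induction hypothesis and \eqref{E:tensor}. Lemma \ref{L:telescope} gives $C\in\Acal_X$, and so $K_\pp[j]\in\Acal_X$.

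Now let $L\in\Pcal_n$. Then $G\Lotimes_RL\in\Acal_X$ by \eqref{E:tensor}. For $\pp\notin W$ we have $\Gamma(\pp)\Lotimes_RL\in\Acal_X$ by Lemmas \ref{L:tor} and \ref{L:local}. Hence $L\in\Acal_X$ by Lemma \ref{L:telescope}.
\end{proof}

\subsection{Test modules for $\Pcal_n^\perp$}
To remove the countability assumption, we use an argument of L\"owenheim-Skolem type.

\begin{lemma}\label{L:subring}
Every countable subset of $R$ lies in a countable noetherian subring $R'$ such that $R$ is faithfully flat over $R'$ and $\pp'R$ is prime for each prime $\pp'$ of $R'$.
\end{lemma}
\begin{proof}
Adjoining countably many elements countably many times, we find a countable subring $R'$ containing the given subset such that the following hold for every finite sequence $\mathbf a=(a_1,\ldots,a_m)$ in $R'$:
\begin{enumerate}
\item[(a)] the kernel of $\mathbf a\colon R^m\to R$ is generated by elements of $(R')^m$,
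\item[(b)] $\mathbf aR\cap R'=\mathbf aR'$,
\item[(c)] if $\mathbf aR$ is a proper ideal which is not prime, then $xy\in\mathbf aR$ for some $x,y\in R'\setminus\mathbf aR$.
\end{enumerate}
By (a) and the equational criterion, $R$ is flat over $R'$. By (b), $IR\cap R'=I$ for each ideal $I$ of $R'$. So $R'$ is noetherian and the extension is faithfully flat. The claim about primes follows from (b) and (c).
\end{proof}

\begin{theorem}\label{T:bounded}
Let $R$ be a commutative noetherian ring and $n\geq1$. The following are equivalent for a module $X\in(\Pcal_n^f)^\perp$:
\begin{enumerate}
\item[(i)] $X\in\Pcal_n^\perp$,
\item[(ii)] $X\in\Pcal^f_{n-1}(U^{-1}R)^\perp$ for every countable multiplicative set $U\subseteq R$,
\item[(iii)] $\width_R(\pp,\RHom_R(U^{-1}R,X))\geq\ef(\pp)$ for every $n$-critical prime $\pp$ and every countable multiplicative set $U\subseteq R\setminus\pp$ such that the ideal $U^{-1}\pp$ of $U^{-1}R$ has grade at least $\ef(\pp)$.
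\end{enumerate}
Consequently, $\Pcal_n$ consists of the direct summands of modules filtered by the class $\Pcal_n^f\cup\bigcup_U\Pcal^f_{n-1}(U^{-1}R)$, with $U$ as in (ii).
\end{theorem}
\begin{proof}
By \eqref{E:FI}, the inequality in $(iii)$ means that $U^{-1}K(\pp)[\ef(\pp)]\in\Acal_X$, whichever generators of $\pp$ are used.

$(i)\implies(ii)$: We have $\Pcal^f_{n-1}(U^{-1}R)\subseteq\Pcal_n$ by \S\ref{ss:cotpairs}.

$(ii)\implies(iii)$: Apply Lemma \ref{L:perfect} to $U^{-1}K(\pp)$, noting that $\ef(\pp)\leq n-1$.

$(iii)\implies(i)$: Every module in $\Pcal_n$ is filtered by countably generated modules from $\Pcal_n$ \cite[Seconde partie, 3.2.5]{RG71}. As in \cite{HL24}, it therefore suffices to show that $L\in\Acal_X$ for countably generated $L\in\Pcal_n$. By the Eilenberg swindle, $L$ has a resolution of length $n$ by countably generated free modules. Choose $R'$ as in Lemma \ref{L:subring} containing all entries of its matrices. By faithful flatness, the same matrices define a resolution of a module $L'\in\Pcal_n(R')$, and $\Ext^i_R(L,X)\cong\Ext^i_{R'}(L',X)$. It remains to check the hypotheses of Proposition \ref{P:countable} for the $R'$-module $X$. The first one holds because $-\otimes_{R'}R$ sends $\Pcal_n^f(R')$ to $\Pcal^f_n(R)$.

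Let $\pp'$ be a prime of $R'$. Put $\pp=\pp'R$ and $U=R'\setminus\pp'$. Then $U$ is a countable subset of $R\setminus\pp$, and we may take $K(\pp)=K(\pp')\otimes_{R'}R$. The maps $R'\to R$, $R'_{\pp'}\to R_\pp$, and $R'_{\pp'}\to U^{-1}R$ are faithfully flat, so \S\ref{ss:depth} gives
$$\grade(\pp')=\grade(\pp),\qquad\depth R'_{\pp'}=\depth R_\pp=\grade(U^{-1}\pp).$$
Thus the assignment $\pp'\mapsto\pp'R$ preserves $\ef$. It also preserves strict inclusions. If $\pp'$ is $n$-critical, then so is $\pp$, and $(iii)$ applies to $\pp$ and $U$. The isomorphism
$$\RHom_{R'}(K(\pp')_{\pp'},X)\cong\RHom_R(U^{-1}K(\pp),X)$$
then gives the second hypothesis.

The last claim follows from \S\ref{ss:cotpairs}, since $\Pcal_n$ is closed under filtrations and direct summands.
\end{proof}

If $R$ satisfies $(S_n)$, condition (iii) is empty by Lemma \ref{L:serre}, and we recover the equality $\Pcal_n^\perp=(\Pcal_n^f)^\perp$ of \cite[Theorem A]{HL24}. The next corollary extends the description of $\Pcal_1^\perp$ in \cite{BH09} to noetherian rings with embedded primes.

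\begin{cor}
A module $X$ belongs to $\Pcal_1^\perp$ if and only if $sX=X$ for every non-zerodivisor $s$ and $\Ext^1_R(U^{-1}R,X)=0$ for every countable multiplicative set $U$.
\end{cor}
\begin{proof}
The conditions are necessary, as $R/sR$ and $U^{-1}R$ lie in $\Pcal_1$. Conversely, let $L\in\Pcal_1^f$. The module $\Ext^1_R(L,R)$ vanishes at the associated primes of $R$, so it is annihilated by a non-zerodivisor. Hence $\Ext_R^1(L,X)\cong\Ext^1_R(L,R)\otimes_RX=0$, and Theorem \ref{T:bounded} applies.
\end{proof}

\begin{rmk}
In Theorem \ref{T:bounded}, the rings $U^{-1}R$ cannot be replaced by the rings $R_s$. Let $A=\mathbb Q[x,y]_{(x,y)}$, let $R=A\ltimes\mathbb Q$ be its trivial extension by the residue field, and let $n=1$. As $\depth R=0$, the modules in $\Pcal_1^f$ are free. The fraction field $k$ of $A$ is a localization of the countable ring $R$, so $k\in\Pcal_1$.

Suppose that $k$ is a direct summand of a module filtered by $\bigcup_s\Pcal_0^f(R_s)$. The quotients of this filtration are flat. Tensoring with $A$, we thus embed $k$ into a module $F$ with a filtration $(F_\alpha)$ by $\bigcup_s\Pcal^f_0(A_s)$. All the modules $F/F_\alpha$ are torsion-free, so the first $F_{\alpha+1}$ meeting $k$ non-trivially contains $k$. This yields a non-zero map $k\to A_s$ for some $s\neq0$, and so $A_s$ is a field. That is impossible, since $s$ lies in only finitely many of the infinitely many height one primes of $A$.
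\end{rmk}

\section{Cohen-Macaulay Hom injective dimension}\label{s:cmhom}

We recall the definitions from \cite[\S4]{HL23}. The \newterm{Chouinard invariant} of a complex $M$ is
$$\CH_R(M)=\sup\{\depth R_\pp-\width_{R_\pp}(M_\pp)\mid\pp\in\Spec R\}.$$
Let $\Gid$ and $\Gfd$ denote the Gorenstein injective and flat dimensions. A \newterm{CM-quasi-deformation} of a local ring $R$ consists of a flat local map $R\to S$ and a surjective local map $Q\to S$ such that $\Gfd_Q(S)$ equals $\grade_Q(S)=\inf\RHom_Q(S,Q)$. The \newterm{Cohen-Macaulay Hom injective dimension} $\CMHomid_R(M)$ is the infimum of
$$\Gid_Q(\RHom_R(S,M))-\Gfd_Q(S)$$
over all CM-quasi-deformations. For a general ring, it is the supremum of the values $\CMHomid_{R_\mm}(M_\mm)$ over all maximal ideals $\mm$.

Hrbek and Le Gros ask whether this dimension agrees with $\CH_R(M)$ whenever it is finite \cite[Question 4.11]{HL23}. For the complete intersection analogue, Sather-Wagstaff and Totushek \cite{SWT} proved this by showing that $\Gid_R(M)$ is finite. That route is closed here, as the residue field of a non-Gorenstein Cohen-Macaulay local ring shows. We compare both invariants with $\Rid_R(M)$ instead.

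\subsection{}\label{ss:phi}
Let $R$ be a local ring. For a multiplicative set $U\subseteq R$, let $F_U$ be the complex $R\to U^{-1}R$ in degrees $-1$ and $0$. Put $\Phi_U(X)=U^{-1}\RHom_R(F_U,X)$. This is a triangle functor, and there is a triangle
\begin{equation}\label{E:phi}
\Phi_U(X)\to\RHom_R(U^{-1}R,X)\to U^{-1}X\xrightarrow{+}.
\end{equation}
Since $\pd_RU^{-1}R\leq\dim(R)$, it follows from \S\ref{ss:classes} that
\begin{equation}\label{E:phibound}
\Rid_R\Phi_U(X)\leq\sup X+2\dim(R)+1.
\end{equation}
By adjunction, $\Phi_U$ is compatible with restriction of scalars. That is, for a complex over an $R$-algebra, it may be computed over that algebra using the image of $U$.

If $E$ is an injective module, then so is $\Phi_U(E)$. Indeed, $E=E'\oplus E''$, where $E'$ is $U$-torsion and $E''$ is a $U^{-1}R$-module, and \eqref{E:phi} gives $\Phi_U(E)\cong\Hom_R(U^{-1}R,E')$.

For the comparison of $\Rid$ and $\Gid$ for modules, see also \cite[\S4]{ET}.

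\begin{lemma}\label{L:gid}
Let $Q$ be a local ring and $Y$ a cohomologically bounded $Q$-complex with $\Gid_Q(Y)<\infty$. For every multiplicative set $U\subseteq Q$,
$$\Rid_Q\Phi_U(Y)\leq\Rid_Q(Y)=\Gid_Q(Y).$$
\end{lemma}
\begin{proof}
We may assume that $Y\neq0$. Put $r=\Gid_Q(Y)$. The Chouinard formula of Christensen and Sather-Wagstaff \cite[Theorem C and \S2]{CS10} says that $r=\CH_Q(Y)$.

We first represent $Y$ by a complex $I$ of injectives in degrees $\leq r$, possibly unbounded below. By \cite[Theorem 3.3]{CFH06}, we have $\sup Y\leq r$, and the module $G$ of $r$-cocycles in a bounded below injective resolution of $Y$ is Gorenstein injective. So $Y$ is the cone of a chain map $J_0\to G[-r]$, where $J_0$ is a bounded complex of injectives in degrees $\leq r$. The module $G$ has a left resolution $E\to G$ by injectives which stays exact under $\Hom_Q(E_0,-)$ for every injective $E_0$. Hence $\Hom_Q(J_0,E)\to\Hom_Q(J_0,G)$ is a quasi-isomorphism, and our map lifts up to homotopy to $J_0\to E[-r]$. Let $I$ be the cone of the lift.

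Brutal truncation of $I$ gives a triangle $J\to Y\to Y'\xrightarrow{+}$, where $J$ is a bounded complex of injectives in degrees $\leq r$ and $\sup Y'$ is as small as we wish. Using \eqref{E:phibound}, we arrange that $\CH_Q(Y')$, $\Rid_Q(Y')$, and $\Rid_Q\Phi_U(Y')$ are all less than $r-1$. Both $\Rid_Q(J)$ and $\Rid_Q\Phi_U(J)$ are at most $r$, since $\Phi_U$ preserves injective modules. Therefore $\Rid_Q(Y)\leq r$ and $\Rid_Q\Phi_U(Y)\leq r$.

From $r=\CH_Q(Y)\leq\max\{\CH_Q(J),\CH_Q(Y')\}$ and the Chouinard formula for $J$ we get $r\leq\CH_Q(J)\leq\id_Q(J)\leq r$. Choose a prime $\pp$ with $\Ext^r_Q(Q/\pp,J)\neq0$, and let $L$ be the quotient of $Q_\pp$ by a maximal regular sequence. Then $L\in\Pcal(Q)$ by \S\ref{ss:classes}, and $Q/\pp\subseteq k(\pp)$ embeds into $L$. Since $\Ext^r_Q(-,J)$ sends monomorphisms of modules to epimorphisms, $\Ext^r_Q(L,J)\neq0$. Hence
$$r\leq\Rid_Q(J)\leq\max\{\Rid_Q(Y),\Rid_Q(Y')+1\},$$
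and so $\Rid_Q(Y)=r$.
\end{proof}

\subsection{}
Fix a CM-quasi-deformation $R\to S\gets Q$ and put $g=\Gfd_Q(S)$. The $R$-module $S/R$ is flat, so $\Pcal=\Lcal$ is closed under $-\otimes_RS/R$. For any complex $M$, we therefore have
\begin{equation}\label{E:SR}
\Rid_R\RHom_R(S/R,M)\leq\Rid_R(M),
\end{equation}
and there is a triangle
\begin{equation}\label{E:descent}
\RHom_R(S/R,M)\to\RHom_R(S,M)\to M\xrightarrow{+}.
\end{equation}
Part (ii) of the next lemma is contained in \cite[Lemma 4.12]{HL23}.

\begin{lemma}\label{L:change}
Let $Y\in\D(S)$, and let $M$ be a cohomologically bounded $R$-complex. Then:
\begin{enumerate}
\item[(i)] $\Rid_R(Y)\leq\Rid_S(Y)=\Rid_Q(Y)-g$,
\item[(ii)] $\Rid_S\RHom_R(S,M)=\Rid_R(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: The inequality holds because $-\otimes_RS$ sends $\Pcal(R)$ to $\Pcal(S)$. For the equality, let $\qq$ be a prime of $Q$. If $S_\qq=0$, then $\RHom_Q(\Gamma(\qq),Y)=0$. Otherwise $\qq S$ is a prime of $S$, and $\Gamma(\qq)\Lotimes_QS\cong\Gamma(\qq S)$ gives $\RHom_Q(\Gamma(\qq),Y)\cong\RHom_S(\Gamma(\qq S),Y)$. In this case
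$$g=\grade_Q(S)\leq\grade_{Q_\qq}(S_\qq)\leq\Gfd_{Q_\qq}(S_\qq)\leq g,$$
so $\depth Q_\qq=\depth S_\qq+g$ by the Auslander-Bridger formula. The equality now follows from Corollary \ref{C:formula} and \eqref{E:cowidth}.

$(ii)$: We may assume that $M\neq0$, so that $\Rid_R(M)$ is an integer. Put $Y=\RHom_R(S,M)$. By \eqref{E:SR} and \eqref{E:descent}, $\Rid_R(M)\leq\max\{\Rid_R(Y),\Rid_R(M)-1\}$. Hence $\Rid_R(M)\leq\Rid_R(Y)\leq\Rid_S(Y)$. The opposite inequality follows by adjunction from $\Pcal(S)\subseteq\Pcal(R)$, see \S\ref{ss:classes}.
\end{proof}

Let $\Gcal$ be the class of cohomologically bounded $R$-complexes $M$ such that $\Gid_Q(\RHom_R(S,M))<\infty$. We now descend the inequality of Lemma \ref{L:gid} to $\Gcal$. A related descent argument for Bass classes appears in \cite{SWT}.

\begin{lemma}\label{L:descent}
Let $M\in\Gcal$. Then:
\begin{enumerate}
\item[(i)] $\RHom_R(F,M)\in\Gcal$ for every bounded complex $F$ of flat $R$-modules,
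\item[(ii)] $\Rid_R\Phi_U(M)\leq\Rid_R(M)$ for every multiplicative set $U\subseteq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: Gorenstein injective modules are closed under products, and finiteness of $\Gid_Q$ has the two-out-of-three property in triangles, see \cite[\S9.2]{CFH24}. So $\Gcal$ is closed under shifts, cones, and products of copies of a single object. By \S\ref{ss:classes}, $F$ is quasi-isomorphic to a bounded complex of free modules, and the claim follows.

$(ii)$: We may assume that $M\neq0$. Put $r=\Rid_R(M)$, $M_0=M$, and
$$M_{i+1}=\RHom_R(S/R,M_i),\qquad Y_i=\RHom_R(S,M_i).$$
Then $M_i\in\Gcal$ by $(i)$, and $\sup M_i\leq\Rid_R(M_i)\leq r$ by \eqref{E:SR}. Let $V\subseteq Q$ be the preimage of the image of $U$ in $S$. By \S\ref{ss:phi}, the complexes $\Phi_U(Y_i)$ and $\Phi_V(Y_i)$ are restrictions of the same $S$-complex. Lemmas \ref{L:change} and \ref{L:gid} give
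$$\Rid_R\Phi_U(Y_i)\leq\Rid_Q\Phi_V(Y_i)-g\leq\Rid_Q(Y_i)-g=\Rid_R(M_i)\leq r.$$
Applying $\Phi_U$ to the triangle \eqref{E:descent} for $M_i$, we get
$$\Rid_R\Phi_U(M_i)\leq\max\{r,\Rid_R\Phi_U(M_{i+1})-1\}.$$
By induction and \eqref{E:phibound}, $\Rid_R\Phi_U(M)\leq\max\{r,r+2\dim(R)+1-i\}$ for every $i\geq0$. It remains to take $i$ large.
\end{proof}

\begin{theorem}\label{T:refinement}
Let $R$ be a commutative noetherian ring and $M$ a cohomologically bounded complex. If $\CMHomid_R(M)<\infty$, then $\CMHomid_R(M)=\CH_R(M)$.

If $R$ is local, then every CM-quasi-deformation $R\to S\gets Q$ such that $\Gid_Q(\RHom_R(S,M))<\infty$ satisfies
$$\Gid_Q(\RHom_R(S,M))-\Gfd_Q(S)=\Rid_R(M)=\CH_R(M).$$
\end{theorem}
\begin{proof}
Both invariants in the first claim are the suprema of their values at maximal ideals, so it suffices to prove the second claim. Its first equality follows from Lemmas \ref{L:gid} and \ref{L:change}. We are left to show that $\Rid_R(M)=\CH_R(M)$ for $0\neq M\in\Gcal$.

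Write $\rho(\pp,X)=\depth R_\pp+\sup\RHom_R(\Gamma(\pp),X)$. By Corollary \ref{C:formula} and \eqref{E:cowidth}, we have $\Rid_R(X)=\sup_\pp\rho(\pp,X)$. If $X$ is an $R_\pp$-complex, then $\rho(\pp,X)=\depth R_\pp-\width_{R_\pp}(X)$. In particular, $\CH_R(M)=\sup_\pp\rho(\pp,M_\pp)$.

Fix a prime $\pp$. Put $U=R\setminus\pp$, $K=K(\pp)$, and $c(\pp)=\sup\{\rho(\qq,M)\mid\qq\supsetneq\pp\}$. We claim that
\begin{equation}\label{E:key}
\rho(\pp,\Phi_U(M))\leq c(\pp).
\end{equation}
Consider $M'=\RHom_R(K\otimes_RF_U[-1],M)$, which is in $\Gcal$ by Lemma \ref{L:descent}(i). The complex $\Gamma(\qq)\otimes_RK\otimes_RF_U[-1]$ is isomorphic to $\Gamma(\qq)\otimes_RK$ if $\qq\supsetneq\pp$, and is zero otherwise. As $K$ lives in degrees $\geq0$, this shows that $\Rid_R(M')\leq c(\pp)$. Next, $U^{-1}F_U$ is acyclic, so $F_U\otimes_RF_U[-1]\cong F_U$. It follows that $\Phi_U(M')\cong\Hom_R(K,\Phi_U(M))$. This complex has the same width over $R_\pp$ as $\Phi_U(M)$, because the differential of $K$ has entries in $\pp$. By Lemma \ref{L:descent}(ii),
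$$\rho(\pp,\Phi_U(M))=\rho(\pp,\Phi_U(M'))\leq\Rid_R\Phi_U(M')\leq\Rid_R(M')\leq c(\pp),$$
which proves \eqref{E:key}.

Since $\rho(\pp,\RHom_R(R_\pp,M))=\rho(\pp,M)$, the triangle \eqref{E:phi} and \eqref{E:key} yield
$$\rho(\pp,M_\pp)\leq\max\{\rho(\pp,M),c(\pp)-1\},\qquad\rho(\pp,M)\leq\max\{\rho(\pp,M_\pp),c(\pp)\}.$$
The first inequality gives $\CH_R(M)\leq\Rid_R(M)$. As $\Rid_R(M)$ is an integer, we can choose $\pp$ maximal with $\rho(\pp,M)=\Rid_R(M)$. Then $c(\pp)<\rho(\pp,M)$, and the second inequality gives $\Rid_R(M)\leq\rho(\pp,M_\pp)\leq\CH_R(M)$.
\end{proof}

\subsection{}
Let $\CMI$ be the class of modules $M$ with $\CMHomid_R(M)\leq0$. Over a Cohen-Macaulay ring of finite Krull dimension, $(\Pcal,\CMI)$ is a cotorsion pair whose right-hand class is definable and enveloping \cite[Theorem 1.1]{HL23}. We end with the form this result takes in arbitrary dimension.

\begin{cor}
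Let $R$ be a Cohen-Macaulay ring. Then $(\Lcal,\CMI)$ is a perfect cotorsion pair, and the class $\CMI=(\Pcal^f)^\perp$ is definable.
\end{cor}
\begin{proof}
By Propositions \ref{P:separating} and \ref{P:sufficient}, we have $\Lcal^\perp=(\Pcal^f)^\perp$. This class is definable, being the $\Ext$-orthogonal of a class of finitely generated modules. Over a Cohen-Macaulay local ring, every module has finite $\CMHomid$ \cite[Proposition 4.6]{HL23}. So Theorem \ref{T:refinement} shows that $M\in\CMI$ if and only if $\Rid_{R_\mm}(M_\mm)\leq0$ for all maximal ideals $\mm$.

If the latter holds, then localizing $\Ext^i_R(L,M)$ for $L\in\Pcal^f$ shows that $M\in(\Pcal^f)^\perp$. Conversely, if $M\in(\Pcal^f)^\perp$, then $M_\mm\in(\Pcal^f)^\perp=\Lcal^\perp$. As $\Pcal(R_\mm)\subseteq\Lcal$, we get $\Rid_{R_\mm}(M_\mm)\leq0$. Hence $\CMI=\Lcal^\perp$, and we conclude by \S\ref{ss:cotpairs}.
\end{proof}

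\begin{thebibliography}{HHL26}

\bibitem[Bas62]{B62} H.~Bass, \emph{Injective dimension in Noetherian rings}, Trans. Amer. Math. Soc. \textbf{102} (1962).

\bibitem[BH09]{BH09} S.~Bazzoni and D.~Herbera, \emph{Cotorsion pairs generated by modules of bounded projective dimension}, Israel J. Math. \textbf{174} (2009).

\bibitem[BrH98]{BrH98} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CFF02]{CFF02} L.~W. Christensen, H.-B. Foxby, and A.~Frankild, \emph{Restricted homological dimensions and Cohen-Macaulayness}, J. Algebra \textbf{251} (2002).

\bibitem[CFH06]{CFH06} L.~W. Christensen, A.~Frankild, and H.~Holm, \emph{On Gorenstein projective, injective and flat dimensions -- a functorial description with applications}, J. Algebra \textbf{302} (2006).

\bibitem[CFH24]{CFH24} L.~W. Christensen, H.-B. Foxby, and H.~Holm, \emph{Derived category methods in commutative algebra}, Springer, 2024.

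\bibitem[CS10]{CS10} L.~W. Christensen and S.~Sather-Wagstaff, \emph{Transfer of Gorenstein dimensions along ring homomorphisms}, J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[DHL25]{DHL25} S.~Dey, M.~Hrbek, and G.~Le~Gros, \emph{Govorov--Lazard and finite deconstructibility for Gorenstein and restricted homological dimensions}, arXiv:2508.20281.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[ET]{ET} M.~A. Esmkhani and M.~Tousi, \emph{Gorenstein homological dimensions and Auslander categories}, arXiv:math/0511612.

\bibitem[FI03]{FI03} H.-B. Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), arXiv:math/0212125.

\bibitem[GT12]{GT12} R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, second edition, De Gruyter, 2012.

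\bibitem[HHL24]{HHL24} D.~Herbera, M.~Hrbek, and G.~Le~Gros, \emph{Cotorsion pairs and Tor-pairs over commutative noetherian rings}, arXiv:2411.04514.

\bibitem[HHL26]{HHL26} D.~Herbera, M.~Hrbek, and G.~Le~Gros, \emph{Semi-Bousfield classes and nonmonotone perversities}, arXiv:2605.30262.

\bibitem[HL23]{HL23} M.~Hrbek and G.~Le~Gros, \emph{Restricted injective dimensions over Cohen-Macaulay rings}, arXiv:2305.18884.

\bibitem[HL24]{HL24} M.~Hrbek and G.~Le~Gros, \emph{The finite type of modules of bounded projective dimension and Serre's conditions}, arXiv:2311.14346.

\bibitem[HNS]{HNS} M.~Hrbek, T.~Nakamura, and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, Nagoya Math. J. (2024).

\bibitem[HPS22]{HPS22} M.~Hrbek, L.~Positselski, and A.~Sl\'avik, \emph{Countably generated flat modules are quite flat}, J. Commut. Algebra \textbf{14} (2022).

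\bibitem[Nee92]{Nee92} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992).

\bibitem[PS20]{PS20} L.~Positselski and A.~Sl\'avik, \emph{Flat morphisms of finite presentation are very flat}, Ann. Mat. Pura Appl. \textbf{199} (2020).

\bibitem[RG71]{RG71} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem[SWT]{SWT} S.~K. Sather-Wagstaff and J.~P. Totushek, \emph{Complete intersection Hom injective dimension}, arXiv:1809.05153.

\end{thebibliography}
\end{document}
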